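# The minimum in the count of binomial coefficients not divisible by a prime: all odd primes, and the structure at 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F_p(n)$ count the entries not divisible by the prime $p$ in the first $n$ rows of Pascal's triangle. We give an explicit formula for $\beta_p=\liminf F_p(n)/n^{\log_p\binom{p+1}2}$ for every odd prime $p$. This solves the main open problem of Hwang, Janson and Tsai, and proves Wilson's conjecture that the digits of a minimum point are eventually $(p-1)/2$. We also find the rate at which $\beta_p\to1/2$. For $p=2$ we show that every minimum point has a Sturmian binary expansion and is transcendental.

## 1. Known results and new results

For a prime $p$, let $F(n)=F_p(n)$ be the number of coefficients $\binom mk$, $0\le k\le m<n$, not divisible by $p$. Put

$$A=\binom{p+1}2,\qquad \rho=\log_pA,\qquad \delta=2-\rho,\qquad \beta_p=\liminf_{n\to\infty}\frac{F(n)}{n^\rho}.$$

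Stein showed that $F$ extends continuously to the positive reals with $F(py)=AF(y)$; see [HJT, §1] and Section 2 below. Hence

$$\beta_p=\inf_{n\ge1}\frac{F(n)}{n^\rho}=\min_{y>0}G(y),\qquad G(y)=\frac{F(y)}{y^\rho}.$$

A *minimizer* is a point $x\in[1,p)$ with $G(x)=\beta_p$.

### Previous work

Harborth [Ha] computed $\beta_2=0.812556\ldots$. Franco [Fr] found $\beta_3$ exactly. Wilson [Wi] proved that $\beta_p\to1/2$. He also conjectured, in the form quoted in [HJT, Remark 3.1], that for every odd prime the lower limit is reached along a sequence with $n_{k+1}=pn_k+\frac{p-1}2$.

The strongest previous result I know of is due to Hwang, Janson and Tsai. Define

$$B(\xi,\eta)=\frac{\xi+1}{2}\left(\xi+\frac{(p-2\eta)(p-2\eta+1)}{2p(p+1)}\right)\left(\xi+\frac12-\frac\eta p\right)^{-\rho}.$$

For odd $p$ and integers $1\le\xi<p$, $|\eta|\le\frac{p-1}2$, this equals $G(\xi+\frac12-\frac\eta p)$.

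**Theorem A** ([HJT, Theorem 1.1]). *For each prime $3\le p\le113$, $\beta_p=B(\xi,\eta)$ for a tabulated pair of integers with $0\le\eta\le\frac{p-1}2$. Here $\xi=1$ for $p\le23$, and $\xi=2$ for $29\le p\le113$.*

Their proof uses a separate computation for each prime, and they report further checks for $p$ up to several thousand. They ask, as the main open question [HJT, Problem 1.3], whether $\beta_p$ has this form for all odd primes. They also ask for a characterization of the minimum point when $p=2$ (Problem 1.2), and for extensions to multinomial coefficients (Problem 1.4).

### New results

Put $R=1/(2\delta)$. For $\xi\ge1$, let $t_\xi$ be the positive root of

$$P_\xi(t)=2\delta p\,t^2+(4p\xi+\delta-1)\,t-\xi\bigl(\rho(p+1)-1\bigr),$$

and put $\eta_\xi=p(\frac12-t_\xi)$.

**Theorem 1.** *For every odd prime $p$, the constant $\beta_p$ is the least of at most four explicit numbers:*

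$$\beta_p=\min\Bigl\{B(\xi,\eta):\ \xi\ge1,\ \ \xi+1\in\{\lfloor R\rfloor,\lceil R\rceil\},\ \ \eta\in\{\lfloor\eta_\xi\rfloor,\lceil\eta_\xi\rceil\}\Bigr\}.$$

*All these pairs satisfy $\xi<p$ and $0\le\eta\le\frac{p-1}2$. For $p\ge127$, every minimizer equals $\xi+\frac12-\frac\eta p$ for one of these pairs.*

This answers Problem 1.3 affirmatively. Wilson's conjecture, as stated above, follows by taking $n_1=p\xi+\frac{p-1}2-\eta$ for an optimal pair. The proof treats all $p\ge127$ at once and needs no computer. For $p\le113$ it relies on Theorem A.

For example, $p=1000003$ gives $R\approx9.97$ and $\eta_9\approx13203.2$. The optimal pair reported in [HJT, §6.2] is $(9,13203)$.

**Theorem 2.** *As $p\to\infty$,*

$$\beta_p=\tfrac12(2\delta)^{-\delta}(1-\delta)^{\delta-1}+O(\delta^3).$$

*In particular,*

$$\beta_p=\frac12+\frac{1+\ln\log_4p}{4\log_4p}+O\!\left(\Bigl(\frac{\ln\ln p}{\ln p}\Bigr)^2\right).$$

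*Every optimal pair satisfies $\xi=\log_4p+O(1)$ and $\eta\sim p/(4\log_2p)$.*

The last assertion proves the heuristic estimates of [HJT, §6.2].

For $p=2$ we treat multinomial coefficients as well. For $d\ge2$, let $F_{2,d}(n)$ count the odd coefficients $\binom m{j_1,\dots,j_d}$ with $0\le m<n$. Let $\beta_{2,d}=\liminf F_{2,d}(n)/n^{\log_2(d+1)}$, so that $\beta_{2,2}=\beta_2$. Minimizers are defined as above, using the continuous extension described in Section 5.

**Theorem 3.** *Let $d\ge2$ and $\alpha=\ln d/\ln\frac{d+1}2$. Every minimizer has the form*

$$x_\theta=\sum_{j\ge0}2^{\lfloor\theta-j\alpha\rfloor}\qquad\text{for some }\theta\in[0,1).$$

*Its binary digits form a Sturmian word of slope $1/\alpha$, and it is transcendental. Moreover,*

$$\beta_{2,d}=\min_{0\le\theta<1}\ x_\theta^{-\log_2(d+1)}\sum_{j\ge0}d^{\,j}(d+1)^{\lfloor\theta-j\alpha\rfloor}.$$

For binomial coefficients the slope is $\log_2(3/2)$. Theorem 3 describes the minimum point up to the single phase $\theta$, and it rules out an eventually periodic expansion of Wilson's type. It does not give $\theta$ or $\beta_2$ in closed form.

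### Method

The graph of $F$ lies above the convex curve $\beta_py^\rho$ and touches it at a minimizer. For odd $p$, we play the curvature of this curve against nearly sharp bounds for the corner of $F$ at $1/2$. The self-similarity at that corner was exploited in [HJT, Lemma 3.2].

For $p=2$ the tangent line alone suffices. Sturmian words are familiar as solutions of other optimization problems; see the survey [Si].

## 2. The corner at 1/2

In Sections 2–4, $p$ is odd and $h=(p+1)/2$, so $A=ph$. We write $y_+=\max(y,0)$.

By [HJT, Theorem 2.2 and Lemma A.1], there is a continuous increasing function $\varphi$ on $[0,1]$ with $\varphi(0)=0$, $\varphi(1)=1$ and

$$A\,\varphi\Bigl(\frac{b+\tau}p\Bigr)=(b+1)\Bigl(\frac b2+\varphi(\tau)\Bigr)\qquad(b=0,\dots,p-1,\ \ 0\le\tau\le1).\tag{1}$$

By Lucas's theorem, $w(n)=F(n+1)-F(n)$ is the product of $b+1$ over the base-$p$ digits $b$ of $n$. The extension of $F$ is

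$$F(n+\tau)=F(n)+w(n)\varphi(\tau)\qquad(n\ge0,\ \ 0\le\tau\le1).$$

Indeed, $w(pn+b)=(b+1)w(n)$ and $F(pn+b)=AF(n)+\binom{b+1}2w(n)$, so (1) gives $F(py)=AF(y)$ for all $y\ge0$. On $[0,p]$ we have

$$F(b+\tau)=(b+1)\Bigl(\frac b2+\varphi(\tau)\Bigr)\qquad(b=0,\dots,p-1).\tag{2}$$

Taking $b=h-1$ and $\tau=\frac12$ in (1) gives $\varphi(\frac12)=\frac14$. Define

$$\Psi(s)=h\bigl(\varphi(\tfrac12+s)-\tfrac14-s\bigr)\quad(|s|\le\tfrac12),\qquad a=\frac34-\frac1{p^2}.$$

**Lemma 4.** *For $0<s\le\frac12$,*

$$\frac{\Psi(s)}s\ge\frac14+\Bigl(s-\frac1p\Bigr)_+,\qquad \frac{\Psi(-s)}s\ge a+\frac12\Bigl(s-\frac1p\Bigr)_+.\tag{3}$$

*Also, $t-\frac14\le\varphi(t)\le t$ for $0\le t\le1$.*

*Proof.* For integers $|j|\le h-1$ and $|s|\le\frac12$, equation (1) with $b=h-1+j$ reads

$$p\,\Psi\Bigl(\frac{j+s}p\Bigr)=j\Bigl(\frac j2-\frac14+s\Bigr)+\Bigl(1+\frac jh\Bigr)\Psi(s).\tag{4}$$

Every point of $[-\frac12,\frac12]$ has the form $(j+s)/p$.

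*Step 1.* Let $a_0=\frac{3h}{4(h+1)}\in[\frac12,\frac34)$. Put $M(s)=s/4$ for $s\ge0$, and $M(s)=a_0|s|$ for $s\le0$. We claim that

$$j\Bigl(\frac j2-\frac14+s\Bigr)+\Bigl(1+\frac jh\Bigr)M(s)\ge pM\Bigl(\frac{j+s}p\Bigr).\tag{5}$$

- For $j=0$ this is an equality.
- For $j\ge1$ and $s\ge0$, the left side is at least $j/4+s\ge(j+s)/4$.
- For $j\ge1$ and $s<0$, we have $(1+j/h)a_0\ge\frac34$. So the left side minus the right side is at least $(j-1)(j/2+s)\ge0$.
- For $j=-1$, the left side is at least $\frac34(1-s)-\frac{s_+}{4h}\ge(\frac34-\frac1{4h})(1-s)\ge a_0(1-s)$.
- For $j=-i\le-2$, the right side is at most $i-s$, and $i(\frac i2+\frac14-s)-(i-s)\ge\frac14(i-2)(2i-1)\ge0$.

If $m=\min(\Psi-M)$ were negative, (4) and (5) would give $pm\ge2m$, which is false. Thus $\Psi\ge M\ge0$. In particular, $\varphi(t)\ge t-\frac14$.

*Step 2.* With $\sigma=(j+s)/p$, equation (4) gives

$$p\Psi(\sigma)-p\sigma+\tfrac34=(j-1)\bigl(\tfrac j2-\tfrac34+s\bigr)+\bigl(1+\tfrac jh\bigr)\Psi(s),$$

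$$p\Psi(\sigma)+p\sigma+\tfrac14=(j+1)\bigl(\tfrac j2+\tfrac14+s\bigr)+\bigl(1+\tfrac jh\bigr)\Psi(s).$$

The first product on the right is nonnegative, except possibly for $j=2$ in the first line and $j=0$ in the second. In those two cases the right side is at least $\frac14+s+M(s)\ge0$. Therefore

$$\Psi(s)\ge s-\frac3{4p},\qquad\Psi(-s)\ge s-\frac1{4p}\qquad(0\le s\le\tfrac12).\tag{6}$$

For $1/p\le s\le\frac12$, dividing (6) by $s$ proves (3). For $s<1/p$, the first inequality of (3) follows from Step 1.

*Step 3.* We next prove $\Psi(-s)\ge as$ for $0<s<1/p$. Since $\Psi(-s/p)=\Psi(-s)/p$, it is enough to treat $\frac1{2p}<s<\frac1p$. Put $s'=1-ps\in(0,\frac12)$. By Step 1 and (6),

$$\Bigl(1-\frac1h\Bigr)\Psi(s')\ge\Bigl(1-\frac4{3h}\Bigr)\frac{s'}4+\frac1{3h}\Bigl(s'-\frac3{4p}\Bigr)=\frac{s'}4-\frac1{4hp}.$$

Now (4) with $j=-1$ gives $p\Psi(-s)\ge\frac34ps-\frac1{4hp}\ge a\,ps$. This completes the proof of (3).

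*Step 4.* We have $(b+1)(b/2+\tau)/A\le(b+\tau)/p$, as one checks at $\tau=0$ and $\tau=1$. So for $t=(b+\tau)/p$, equation (1) gives

$$\varphi(t)-t\le\frac{b+1}A\bigl(\varphi(\tau)-\tau\bigr).$$

Since $b+1<A$, the maximum of $\varphi(t)-t$ cannot be positive. ∎

## 3. The form of a minimizer

**Proposition 5.** *If $p\ge127$ and $x$ is a minimizer, then $px\in\mathbb Z+\frac12$.*

Throughout this section $p\ge127$. Put $L=\log_2(p+1)\ge7$, so that $h=2^{L-1}$. Then

$$\delta=\frac{\ln2-\ln(1+1/p)}{\ln(p+1)-\ln(1+1/p)}<\frac1L\le\frac17.\tag{7}$$

### 3.1. The contact inequalities

Write $x=\xi+t$ with $\xi=\lfloor x\rfloor$, and set

$$N=\xi+1,\qquad X=\xi+\tfrac12,\qquad v=\tfrac12-t,\qquad f=\varphi(t).$$

Let $g(y)=\beta_py^\rho$. Then $F\ge g$ on $[0,\infty)$, with equality at $x$. Using (2), define

$$\lambda=\frac{g'(x)}N=\frac\rho2\cdot\frac{\xi+2f}x,\qquad\varepsilon=1-\lambda,\qquad\gamma=g''(x)=\frac{(1-\delta)N\lambda}x.$$

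Lemma 4 gives $f\ge\frac14-v$, that is, $t-2f\le v$. Hence

$$\varepsilon=\frac\delta2+\frac{\rho(t-2f)}{2x}\le\frac\delta2+\frac{\rho v}{2x}.\tag{8}$$

Since $1<\rho<2$, the fourth derivative of $g$ is positive. So $g$ lies above its cubic Taylor polynomial at $x$, and

$$F(x+y)-F(x)\ge N\lambda y+\frac\gamma2y^2-\frac{\delta\gamma}{6x}y^3\qquad(y\ge-x).\tag{9}$$

By (2), $F(x)-F(x-1)=\xi+f\ge x-\frac14$. Taking $y=-1$ in (9) gives

$$N\lambda\ge x-\frac14+\frac\gamma2,\qquad\text{equivalently}\qquad N\varepsilon\le\frac34+v-\frac\gamma2.\tag{10}$$

We now pass to the next digit. Write

$$z=pt=c-1+\tau,\qquad c\in\{1,\dots,p\},\quad0\le\tau<1.$$

We must prove that $\tau=\frac12$. For $0\le y\le p$ we have $F(\xi+y/p)=F(\xi)+NF(y)/A$. Thus (9) becomes

$$F(z+y)-F(z)\ge uy+Ky^2-K'y^3\qquad(0\le z+y\le p),\tag{11}$$

where

$$u=h\lambda,\qquad K=\frac{\gamma(p+1)}{4pN}=\frac{(1-\delta)\lambda(p+1)}{4px}<\frac\lambda2,\qquad K'=\frac{\delta K}{3px}<\frac K{p+1}.$$

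### 3.2. Preliminary bounds

Suppose that $c=p$. Then (11) with $y=-1$ gives $u\ge p-1$. But $t\ge1-1/p$ gives $\lambda<(\xi+2)/(\xi+1-1/p)<1.6$, so $u<1.6h<p-1$. Hence $c\le p-1$.

We may therefore take $y=1$ in (11), which gives

$$u\le c+\varphi(\tau)\le c+\tau=pt+1.\tag{12}$$

It follows that $v<\varepsilon/2+1/p$. Also $\varepsilon\le\delta/2+v_+$, by (8). Together these give $\varepsilon<\delta+2/p$ and $v<\delta/2+2/p$. Thus

$$\lambda>\tfrac56,\qquad v<0.088.\tag{13}$$

In particular $c\ge2$, by (12).

Since $N>x$, we have $\gamma>\frac67\cdot\frac56>\frac12$. Then (10) gives $N\lambda>x$, and therefore

$$\gamma>1-\delta>\tfrac67.\tag{14}$$

Assume from now on that $\tau\ne\frac12$. Let $z-y_0$ and $z+y_1$ be the consecutive points of $\mathbb Z+\frac12$ on either side of $z$. They lie in $[0,p]$, and $y_0+y_1=1$. Let $S_0$ and $S_1$ be the slopes of the chords of $F$ over $[z-y_0,z]$ and $[z,z+y_1]$. By (11),

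$$S_0\le u-Ky_0-K'y_0^2,\qquad S_1\ge u+Ky_1-K'y_1^2.$$

Consequently

$$S_0<u<S_1,\qquad S_1-S_0\ge K-K'(y_1-y_0).\tag{15}$$

Finally, (2) gives

$$F(c+\tfrac12)-F(c-\tfrac12)=c+\tfrac14,\qquad F(c-\tfrac12)-F(c-\tfrac32)=c-\tfrac34.\tag{16}$$

### 3.3. The case $\tau>\frac12$ is impossible

Write $\tau=\frac12+s$ and $D=\Psi(s)/s$. Then $y_0=s<\frac12$ and $S_0=c(1+D/h)$. By (16), $sS_0+(1-s)S_1=c+\frac14$, that is,

$$\frac{cD}h+(1-s)(S_1-S_0)=\frac14.\tag{17}$$

Since $D\ge\frac14$ and $S_1>S_0$, this forces $c\le h-1$. It also gives

$$u-c<S_1-c=\frac{cD}h+(S_1-S_0)\le\frac1{4(1-s)}<\frac12.$$

Hence

$$h\varepsilon=h-u>h-c-\tfrac12\ge\tfrac12(h-c).\tag{18}$$

Put $K_0=\gamma/(4N)=Kp/(p+1)$. By (15), $S_1-S_0\ge K-K'\ge K_0$. Also $c/h>\lambda-\frac1{2h}>\frac\lambda2>K_0$. So (17) and Lemma 4 give

$$\frac14\ge\frac c{4h}+K_0\Bigl(s-\frac1p\Bigr)_++K_0(1-s)\ge\frac c{4h}+K_0\Bigl(1-\frac1p\Bigr).$$

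Combining this with (18) and (10), we get

$$\gamma\Bigl(1-\frac1p\Bigr)\le N\,\frac{h-c}h<2N\varepsilon\le\frac32+2v-\gamma.$$

By (13), $\gamma(2-1/p)<1.676$. By (14), $\gamma(2-1/p)>1.7$. This is a contradiction.

### 3.4. The case $\tau<\frac12$ is impossible

Write $\tau=\frac12-s$ and $D=\Psi(-s)/s$. Then $y_1=s\le\frac12$ and $S_1=c(1-D/h)$. By (16), $sS_1+(1-s)S_0=c-\frac34$, that is,

$$\frac{cD}h+(1-s)(S_1-S_0)=\frac34.\tag{19}$$

Here $S_1-S_0\ge K$, by (15). From $0<u<S_1$ we obtain

$$c>\frac u{1-D/h}\ge\lambda(h+D).\tag{20}$$

Also, (19) gives $c<3h/(4a)<h+1$, so $c\le h$. Since $pv=h-c+s$, inequality (20) yields

$$0<pv\le h\varepsilon-\lambda a+\frac12=\frac{p\varepsilon}2+1-\lambda\Bigl(a+\frac12\Bigr).$$

By (13), $\lambda(a+\frac12)>1$. Thus

$$0<v<\varepsilon/2,\qquad x=X-v<X.\tag{21}$$

Next, (19), (20), Lemma 4 and $K<\lambda/2$ give

$$\frac34\ge\lambda\Bigl(D+\frac{D^2}h\Bigr)+K(1-s)\ge\lambda\Bigl(a+\frac{a^2}h\Bigr)+K\Bigl(1-\frac1p\Bigr).$$

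Put $r=\varepsilon/\lambda=1/\lambda-1$ and multiply by $4/\lambda$. The result is

$$3r\ge\frac{1-\delta}x\Bigl(1-\frac1{p^2}\Bigr)+\frac{4a^2}h-\frac4{p^2}.$$

For $p\ge127$ we have $4a^2>2.249$ and $5/p^2<0.02/h$. Therefore

$$3r>\frac{1-\delta}X+\frac{2.2}h.\tag{22}$$

We show that (22) fails for every $\xi$.

**Suppose $\xi\ge4$.** By (10) and (21), $X\varepsilon\le\frac34-\frac\gamma2$. Divide by $\lambda$ and use $x<X$ to get

$$\Bigl(X-\frac34\Bigr)r+(1-\delta)\frac{X+1/2}{2X}\le\frac34.$$

Insert (22) and use the identity $\frac{X-3/4}{3X}+\frac{X+1/2}{2X}=\frac56$. After multiplication by $12h$, this gives

$$h(10\delta-1)\ge2.2\,(4\xi-1)\ge33.$$

On the other hand, (7) gives

$$h(10\delta-1)<2^{L-1}\,\frac{10-L}L.$$

The right side is nonpositive for $L\ge10$. On $[7,10)$ its logarithmic derivative is $\ln2-\frac{10}{L(10-L)}$, which decreases and vanishes between $8.25$ and $8.26$. So the right side is less than $2^{7.26}\cdot1.75/8.25<32.6$. This is a contradiction.

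**Suppose $\xi\le3$.** Inequality (8) says that $\lambda\ge\frac\rho2\cdot\frac{X-2v}{X-v}$. With (21), this gives

$$\rho r\le\delta+\frac{2v}{X-2v}\le\delta+\frac\varepsilon{X-\varepsilon}\le\delta+\frac rX.$$

Thus $r\le\delta/(2-\delta-1/X)$. By (22) and (7),

$$\frac{1-1/L}X+\frac{2.2}h<\frac3{(2-1/X)L-1}.\tag{23}$$

- For $X=\frac32$, the left side exceeds $4/7$ and the right side is at most $9/25$.
- For $X=\frac52$, the left side exceeds $12/35$ and the right side is less than $3/10$.
- For $X=\frac72$, inequality (23) reads
$$\frac{2.2}h<q(L),\qquad q(L)=\frac{21}{12L-7}+\frac2{7L}-\frac27.$$
The function $q$ is convex and decreasing, with $q(7)<0.028$ and $q(8)<0$. So we must have $7\le L<8$, and then $q(L)\le0.028\,(8-L)$. But $2.2/h=(2.2/64)\,2^{7-L}\ge0.034\,(8-L)$.

Each case is contradictory. Hence $\tau=\frac12$, which proves Proposition 5. ∎

## 4. Proofs of Theorems 1 and 2

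### 4.1. Determining $\eta$

In this subsection $p$ is any odd prime. Let $t=\frac12-\frac\eta p$ with an integer $|\eta|\le h-1$. Equation (1) gives $2\varphi(t)=t(2pt+1)/(p+1)$. So for $1\le\xi<p$,

$$G(\xi+t)=B(\xi,\eta)=\frac{\xi+1}2\Bigl(\xi+\frac{t(2pt+1)}{p+1}\Bigr)(\xi+t)^{-\rho}.$$

Regard the last expression as a function of real $t\ge0$. Its derivative has the sign of

$$(4pt+1)(\xi+t)-\rho\bigl((p+1)\xi+2pt^2+t\bigr)=P_\xi(t).$$

Since $P_\xi(0)<0$ and the leading coefficient is positive, the expression decreases strictly up to $t_\xi$ and increases strictly afterwards.

We have $\delta\ge\ln(3/2)/\ln p$ and $p/\ln p\ge e$, so $\delta(p+1)>1$. Hence $R<h$, and

$$P_\xi(\tfrac12)=(\xi+\tfrac12)\bigl(\delta(p+1)-1\bigr)>0,\qquad P_\xi\bigl(\tfrac1{2p}\bigr)=\frac{2\delta-1}{2p}-\xi\bigl(\rho(p+1)-3\bigr)<0.$$

Thus $0<\eta_\xi<h-1$. Two conclusions follow.

- Every pair listed in Theorem 1 lies in the stated range, and so satisfies $B(\xi,\eta)\ge\beta_p$.
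- If $\xi+\frac12-\frac\eta p$ is a minimizer, with $|\eta|\le h-1$, then $\eta\in\{\lfloor\eta_\xi\rfloor,\lceil\eta_\xi\rceil\}$.

By Proposition 5 and Theorem A, it remains only to show that $|\xi+1-R|<1$.

### 4.2. Determining $\xi$

First let $p\le113$. We have $R=\ln p/\bigl(2\ln\frac{2p}{p+1}\bigr)$, and the calculation in (7) gives $R>\frac12\log_2(p+1)$. Also $R<2.5$ for $p\le7$, and $R<(\ln p)/1.2$ for $p\ge11$. So $1<R<3$ for $p\le23$, and $2<R<4$ for $29\le p\le113$. The values of $\xi$ in Theorem A therefore satisfy $|\xi+1-R|<1$.

Now let $p\ge127$, and keep the notation of Section 3. We know that $\tau=\frac12$, $\eta=h-c\ge0$ and $v=\eta/p$. Moreover,

$$t-2f=\frac{t\eta}h=\omega v,\qquad\text{where}\quad\omega=\frac{pt}h=1-\frac{\eta+1/2}h.$$

Since $t/x\le\frac13$, the equality in (8) gives $\varepsilon\le\frac\delta2+\frac\eta{3h}$. By (12), $u\le c+\frac14$, that is, $\eta\le h\varepsilon+\frac14$. Hence $\eta\le\frac34\delta h+\frac38$. As $\delta h>0.34\,p/\ln p>4$, it follows that $\eta+\frac12\le\delta h$. Therefore

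$$1-\delta\le\omega<1,\qquad0\le v<\delta/2.\tag{24}$$

Keep $t$ and $f$ fixed, and define for real $y\ge2$

$$J(y)=\ln y+\ln(y-1+2f)-\rho\ln(y-1+t).$$

For integers $2\le n\le p$ we have $J(n)=\ln\bigl(2G(n-1+t)\bigr)$. So $N$ minimizes $J$ among these integers. Differentiation gives

$$y(y-1+t)J'(y)=\delta y-\frac12-v+\frac{\omega vy}{y-1+2f}.\tag{25}$$

Note that $0\le2f\le t\le\frac12$.

If $y>R$, then by (24) the right side of (25) is at least

$$\delta y-\frac12-v+\frac{(1-\delta)vy}{y-1/2}=\Bigl(\delta y-\frac12\Bigr)\Bigl(1-\frac v{y-1/2}\Bigr)>0.$$

Since $R>2$, the inequality $N\ge R+1$ would give $N-1\ge2$ and $J(N-1)<J(N)$. Hence $N<R+1$.

Suppose that $N+1\le R$. Then $N+1<p$, $\delta\le\frac1{2(N+1)}$ and $v\le\frac1{4(N+1)}$. For $N\le y\le N+1$, the right side of (25) is at most

$$\delta y-\frac12+\frac v{y-1}\le\frac{y-N-1/2}{2(N+1)}.$$

The last function is increasing and has mean zero on $[N,N+1]$. The weight $1/(y(y-1+t))$ is positive and strictly decreasing. Integrating against this weight gives $J(N+1)<J(N)$, a contradiction.

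Thus $|N-R|<1$, and Theorem 1 is proved. ∎

### 4.3. Proof of Theorem 2

With the same notation,

$$\ln(2\beta_p)=\ln(X+\tfrac12)+\ln\bigl(X-(1+\omega)v\bigr)-\rho\ln(X-v).$$

Put $U(y)=\ln(y+\frac12)-(1-\delta)\ln y$. We have $X=R+O(1)$, and (24) gives $v=O(\delta)$ and $|\rho-1-\omega|\le\delta$. Hence

$$\ln(2\beta_p)=U(X)+(\rho-1-\omega)\frac vX+O\Bigl(\frac{v^2}{X^2}\Bigr)=U(X)+O(\delta^3).$$

The derivative $U'$ vanishes at $X_0=R-\frac12=(1-\delta)R$, and $|X-X_0|<1$. For $|y-X_0|\le1$,

$$U''(y)=\frac{1-\delta}{y^2}-\frac1{(y+1/2)^2}=O(\delta^3).$$

Therefore

$$\ln(2\beta_p)=U(X_0)+O(\delta^3)=\delta\ln R-(1-\delta)\ln(1-\delta)+O(\delta^3).$$

This is the first formula. Since $R=\log_4p+O(p^{-1}\ln p)$, the second formula and the estimate for $\xi$ follow.

Finally, $P_\xi'(t)\sim4p\xi$ uniformly on $[0,\frac12]$, while $P_\xi(\frac12)\sim\xi\delta p$. So $\frac12-t_\xi\sim\delta/4$, and $\eta\sim p\delta/4\sim p/(4\log_2p)$. ∎

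## 5. The prime 2: proof of Theorem 3

Fix $d\ge2$. In this section $F=F_{2,d}$, $\beta=\beta_{2,d}$, $\rho=\log_2(d+1)$ and $\kappa=(d+1)/2$.

We have $\alpha=\log_\kappa d>1$. The number $\alpha$ is irrational, because $2^md^n=(d+1)^m$ has no solution in positive integers $m,n$.

A multinomial coefficient is odd exactly when its lower indices add without carries in base 2. So row $m$ contains $d^{s(m)}$ odd coefficients, where $s(m)$ is the binary digit sum. Summing over dyadic blocks gives, for integer arguments,

$$F\Bigl(\sum_{j\ge0}2^{e_j}\Bigr)=\sum_{j\ge0}d^{\,j}(d+1)^{e_j}\qquad(e_0>e_1>\cdots).\tag{26}$$

Use (26), with finite or infinite sequences of integers $e_j$, to define $F$ on $(0,\infty)$. The two expansions of a dyadic rational give the same value, since $\sum_{i\ge0}d^i(d+1)^{-i-1}=1$.

The extension is increasing and satisfies $F(2y)=(d+1)F(y)$. Its increment over $[n2^{-k},(n+1)2^{-k}]$ is $d^{s(n)}(d+1)^{-k}$, which tends to zero uniformly on bounded sets as $k\to\infty$. So $F$ is continuous, and $\beta=\min_{y>0}F(y)/y^\rho>0$.

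Let $x\in[1,2)$ be a minimizer, and put $\lambda=\rho\beta x^{\rho-1}$. By strict convexity of $y^\rho$, every positive $y\ne x$ satisfies

$$\lambda y-F(y)\le\lambda y-\beta y^\rho<\lambda x-\beta x^\rho=\lambda x-F(x).$$

Thus $x$ is the unique maximum point of $\lambda y-F(y)$.

Write $y=\sum_{j\ge0}2^{e_j}$ in its non-terminating binary expansion. By (26),

$$\lambda y-F(y)=\sum_{j\ge0}m_j(e_j),\qquad m_j(e)=\lambda2^e-d^{\,j}(d+1)^e,$$

and the series converges absolutely. We maximize each term separately.

Put $\theta=1-\alpha+\log_\kappa\lambda$. The difference

$$m_j(e)-m_j(e-1)=2^{e-1}\bigl(\lambda-d^{\,j+1}\kappa^{e-1}\bigr)$$

has the sign of $\theta-j\alpha-e$. So $m_j$ attains its maximum over $\mathbb Z$ at $e=\lfloor\theta-j\alpha\rfloor$. Because $\alpha>1$, these integers decrease strictly with $j$. They are therefore the exponents of a binary expansion, namely that of $x_\theta$.

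Hence $x_\theta$ maximizes $\lambda y-F(y)$, and uniqueness gives $x=x_\theta$. Some gap between consecutive exponents exceeds 1, so $2^{\lfloor\theta\rfloor}<x_\theta<2^{\lfloor\theta\rfloor+1}$. Thus $0\le\theta<1$.

The formula for $\beta_{2,d}$ now follows from (26). Every $x_\theta$ gives a ratio at least $\beta$, and one of them gives equality.

For $n\ge1$, the coefficient of $2^{-n}$ in $x_\theta$ is the number of integers $j$ with $\theta+n-1<j\alpha\le\theta+n$. This number is

$$\Bigl\lfloor\frac{n+\theta}\alpha\Bigr\rfloor-\Bigl\lfloor\frac{n-1+\theta}\alpha\Bigr\rfloor.$$

The digits therefore form a mechanical word of irrational slope $1/\alpha$, that is, a Sturmian word. Ferenczi and Mauduit [FM] proved that a real number whose expansion in an integer base is Sturmian is transcendental. So $x$ is transcendental. ∎

## References

[FM] S. Ferenczi and C. Mauduit, Transcendence of numbers with a low complexity expansion, *J. Number Theory* 67 (1997), 146–161.

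[Fr] Z. M. Franco, Distribution of binomial coefficients modulo three, *Fibonacci Quart.* 36, no. 3 (1998).

[Ha] H. Harborth, Number of odd binomial coefficients, *Proc. Amer. Math. Soc.* 62 (1977), 19–22.

[HJT] H.-K. Hwang, S. Janson and T.-H. Tsai, Periodic minimum in the count of binomial coefficients not divisible by a prime, arXiv:2408.06817 (2024).

[Si] N. Sidorov, Optimizing properties of balanced words, arXiv:1108.3639 (2011).

[Wi] B. Wilson, Asymptotic behavior of Pascal's triangle modulo a prime, *Acta Arith.* 83 (1998), 105–116.
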